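\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\co}{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ph}{\mathrm{Ph}}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}

\title{Stable power operations over the sphere}
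\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glasman and Lawson attach to a commutative ring spectrum $E$ an algebra $\Pow(E)$ of stable power operations, and calculate it for $E=H\mb F_p$. We treat the sphere spectrum and, more generally, any $E$ with cells in finitely many dimensions. All operations of composite weight vanish, and the remaining weights form a trivial square-zero extension $E\oplus\bigoplus_p\Sigma^{-1}E^\wedge_p$. If $E$ is connective and $p$-local, this is the entire ring spectrum of natural operations on connective commutative $E$-algebras, and it is a retract of $\Pow(E)$ with phantom complement. Integrally, we determine $\pi_*\Pow(\mb S)$ modulo phantom operations and show that phantom operations exist.
\end{abstract}

\section{Introduction}

A commutative algebra over $H\mb F_p$ has a large supply of operations on its homotopy groups: there are infinitely many Dyer--Lashof operations, and composites of any length can be nonzero. Over the sphere spectrum there are far fewer. A lift of a Dyer--Lashof operation is a homotopy class in an extended power of a sphere, and attaching maps usually allow such a lift only on classes in a restricted range of degrees. It is natural to ask for a complete list of the operations that are defined in all degrees at once, compatibly with suspension.

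Glasman and Lawson \cite{GL} turned this into a question about a ring spectrum. For a commutative ring spectrum $E$, let $\Pow(E)$ be the endomorphism algebra of the forgetful functor $\CAlg_E\to\Sp$. Their main theorem gives maps of associative ring spectra $E\to\Pow(E)\to\End(E)$, compatible with the actions on $E$-algebras and on the $E$-cohomology of spaces. They identify $\pi_*\Pow(H\mb F_p)$ with a completion of Mandell's algebra of generalized Steenrod operations.

For general $E$ they study the spectrum of operations of weight $d\geq1$,
\[
\Op^E\langle d\rangle=\lim_n E\otimes\Sigma^nD_d(S^{-n}),
\]
where $D_d$ is the $d$th extended power. They show that it vanishes unless $d$ is a prime power, and that in weight $p$ it is a shifted Tate spectrum. When $E=\mb S$, the Segal conjecture then gives a generator $c_p$ of weight $p$ and degree $-1$ \cite[8.5, 9.2]{GL}. This leaves open the weights $p^2,p^3,\dots$, the multiplication, and the way in which the weights assemble.

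We address these questions for the sphere and its relatives. Call a spectrum \emph{finite-dimensional} if it has a cell structure with cells in finitely many dimensions. Examples include $\mb S$, $\mb S_{(p)}$, $\mb S^\wedge_p$, the algebra $\mb S[M]$ of a discrete commutative monoid, and the cochains $\mb S^X$ on a finite complex.

\begin{thm}\label{thm:weights}
For every commutative ring spectrum $E$, the sum $\Op^E=\bigoplus_d\Op^E\langle d\rangle$ is an associative ring spectrum, and there are maps of associative ring spectra
\[
E\to\Op^E\to\Pow(E)\to\End(E).
\]
If $E$ is finite-dimensional, then
\[
\Op^E\langle d\rangle\simeq
\begin{cases}
E&\text{if }d=1,\\
\Sigma^{-1}E^\wedge_p&\text{if $d$ is a prime $p$,}\\
0&\text{otherwise,}
\end{cases}
\]
and $\Op^E$ is a trivial square-zero extension $E\oplus\bigoplus_p\Sigma^{-1}E^\wedge_p$ of $E$.
\end{thm}

In particular, every commutative ring spectrum is naturally a module over $\mb S\oplus\bigoplus_p\Sigma^{-1}\mb S^\wedge_p$. Some hypothesis on $E$ is needed, since $H\mb F_p$ has nonzero operations in every weight $p^k$.

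Theorem~\ref{thm:weights} does not by itself determine $\Pow(E)$, which is an inverse limit of infinite sums over the weights. For connective $E$, let $\Pow^{\cn}(E)$ be the endomorphism algebra of the forgetful functor on \emph{connective} commutative $E$-algebras. Call an element of $\pi_*\Pow(E)$ \emph{phantom} if it acts as zero on the homotopy groups of every commutative $E$-algebra. These elements form an ideal $\Ph_*(E)$.

\begin{thm}\label{thm:local}
Let $E$ be a connective, $p$-local, finite-dimensional commutative ring spectrum. Then the composite
\[
E\oplus\Sigma^{-1}E^\wedge_p\simeq\Op^E\to\Pow(E)\to\Pow^{\cn}(E)
\]
is an equivalence of associative ring spectra. Every homotopy class in the fiber of the last map is a phantom operation.
\end{thm}

One might now expect $\Pow(\mb S)$ to be the sum, or the product, of its weights. It is neither, and it is not even $(-1)$-connective.

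\begin{thm}\label{thm:integral}
The ring $\pi_*\Pow(\mb S)/\Ph_*(\mb S)$ is a trivial square-zero extension of $\pi_*\mb S$. In degree $j$ it is
\[
\begin{cases}
\pi_j\mb S\oplus\pi_{j+1}\mb S&\text{if }j\geq0,\\
\{\,\sum_pa_pc_p \mid a_p\in\mb Z_p,\ v_p(a_p)\to\infty\text{ as }p\to\infty\,\}&\text{if }j=-1,\\
0&\text{if }j\leq-2.
\end{cases}
\]
The group $\Ph_{-3}(\mb S)$ contains an uncountable rational vector space.
\end{thm}

This corrects the assertion following \cite[6.4]{GL}, according to which $\Op^{\mb S}\to\Pow(\mb S)$ would be an equivalence. The phantom operations we construct involve infinitely many primes. We do not know whether any exist at a single prime, that is, whether the fiber in Theorem~\ref{thm:local} can be nonzero; see Remark~\ref{rmk:open}.

Our main input is the Segal conjecture for $p$-fold smash powers, in the form proved by Nikolaus and Scholze \cite{NS}. That result extends work of Lin and Gunawardena, of Jones and Wegmann \cite{JW}, and of Lun{\o}e-Nielsen and Rognes \cite{LNR}. We combine it with the standard transfer argument and a vanishing lemma due to Pirashvili \cite{Pir}.

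The closest earlier calculations are those of Adams, Gunawardena and Miller \cite{AGM} and of Bergsaker and Rognes \cite{BR}. They express the analogous inverse limits for the group $(C_p)^k$ in terms of the Steinberg representation. This representation has no coinvariants for $k\geq2$, so their results predict the vanishing of $\Op^{\mb S}\langle p^k\rangle$. We take a different route, because Theorem~\ref{thm:local} requires us to handle infinitely many weights at once.

\subsection{Outline}

In \S\ref{sec:nat} we rewrite stable operations as natural transformations out of the identity functor, and in \S\ref{sec:grading} we construct the ring $\Op^E$. In \S\ref{sec:cyclic} we use the Tate diagonal to analyze composites with a cyclic power. We prove Theorem~\ref{thm:weights} in \S\ref{sec:weight}, by showing that one Adem relation forces all higher weights to vanish. Theorems~\ref{thm:local} and~\ref{thm:integral} are proved in \S\ref{sec:connective} and \S\ref{sec:phantom}. The latter needs a few homotopy groups of stunted classifying spaces, which are calculated in Appendix~\ref{sec:stunted}.

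\section{Transformations out of the identity}\label{sec:nat}

For $K\subset\Sigma_d$ we write $D_K(Y)=(Y^{\otimes d})_{hK}$. We put $D_d=D_{\Sigma_d}$ and $\Free=\bigoplus_{d\geq0}D_d$. Juxtaposition of functors denotes composition. A functor is \emph{reduced} if it preserves the zero object.

Let $\CC$ be either the $\infty$-category of finite spectra or that of connective finite spectra, and let $I\co\CC\to\Sp$ be the inclusion. For $F\co\CC\to\Sp$, let
\[
\NN_\CC(F)=\Nat(I,F)
\]
be the spectrum of natural transformations. We write $\NN$ and $\NN^{\cn}$ for the two cases. We will use the following formal properties.

\begin{itemize}
\item The functor $\NN_\CC$ is exact and preserves limits. In particular, it commutes with homotopy fixed points and with $p$-completion.

\item The identity functor of $\Sp$ is left Kan extended from finite spectra, and similarly in the connective case. Thus for $G\co\Sp\to\Sp$, an element of $\pi_j\NN(G)$ is a homotopy class of transformations $\Sigma^jY\to G(Y)$ defined on \emph{all} spectra $Y$.

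\item Constant functors are sent to zero, because the final object of $\CC$ is $0$. We have $\NN_\CC(E\otimes I)\simeq E$, because right exact functors $\CC\to\Sp$ are classified by their value on $\mb S$.

\item The forgetful functor $\CAlg_E\to\Sp$ has left adjoint $E\otimes\Free$, and if $E$ is connective this adjunction restricts to connective objects. Therefore
\[
\Pow(E)\simeq\NN(E\otimes\Free),\qquad
\Pow^{\cn}(E)\simeq\NN^{\cn}(E\otimes\Free).
\]
A transformation acts on an algebra $A$ through the composite $A\to E\otimes\Free(A)\to A$.

\item If $F$ is reduced, the formula $I\simeq\colim_n\Sigma^{-n}\Sigma^\infty\Omega^\infty\Sigma^n$ and the Yoneda lemma give $\NN(F)\simeq\lim_n\Sigma^nF(S^{-n})$. Writing $X^d_n=\Sigma^nD_d(S^{-n})$, we recover the descriptions in \cite[6.3, 8.1]{GL}:
\[
\Pow(E)\simeq\lim_n\bigoplus_{d\geq1}E\otimes X^d_n,\qquad
\Op^E\langle d\rangle\simeq\NN(E\otimes D_d).
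\]
\end{itemize}

\begin{defn}
A functor is \emph{decomposable} if it has the form $X\mapsto B(X,X)$ for a functor $B$ of two variables with $B(X,0)\simeq B(0,X)\simeq0$.
\end{defn}

Decomposable functors are closed under arbitrary direct sums, under tensoring with a spectrum, and under precomposition with a reduced functor. The following is Pirashvili's lemma, with its usual proof.

\begin{lem}\label{lem:pir}
If $F\co\CC\to\Sp$ is decomposable, then $\NN_\CC(F)\simeq0$.
\end{lem}

\begin{proof}
The diagonal $\CC\to\CC\times\CC$ is left adjoint to the direct sum. Hence
\[
\NN_\CC(F)\simeq\Nat(I\circ\oplus,B)\simeq\Nat(I\circ\mathrm{pr}_1,B)\oplus\Nat(I\circ\mathrm{pr}_2,B).
\]
The functor $X\mapsto(X,0)$ is left adjoint to $\mathrm{pr}_1$, so the first summand is $\Nat(I,B(-,0))\simeq0$. The second vanishes in the same way.
\end{proof}

For $d\geq2$, consider the decomposable functor $B_d=\bigoplus_{0<a<d}D_a\otimes D_{d-a}$ and its multiplication map to $D_d$.

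\begin{lem}\label{lem:transfer}
Let $d\geq2$.
\begin{enumerate}
\item If $d$ is not a prime power, then $D_d$ is a retract of $B_d$.
\item If $d$ is not a power of $p$ and $E$ is $p$-local, then $E\otimes D_d$ is a retract of $E\otimes B_d$.
\item If $d=p^k$ and $K\subset\Sigma_d$ has index prime to $p$, then $D_K\oplus B_d\to D_d$ has a natural section.
\end{enumerate}
\end{lem}

\begin{proof}
Given subgroups $K_i$ and integers $n_i$, multiples of the transfers followed by the projections give maps
\[
\mb S\to\bigoplus_i\Sigma^\infty_+(\Sigma_d/K_i)\to\mb S
\]
in $\Fun(B\Sigma_d,\Sp)$, with composite of underlying degree $\sum n_i[\Sigma_d:K_i]$. If this degree is $1$, the composite is an equivalence. Tensoring with $Y^{\otimes d}$ and taking homotopy orbits then gives a natural section of $\bigoplus D_{K_i}(Y)\to D_d(Y)$. After tensoring with a $p$-local spectrum, it is enough that the degree be prime to $p$.

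The indices $\binom da$ of the subgroups $\Sigma_a\times\Sigma_{d-a}$, for $0<a<d$, have greatest common divisor $\ell$ if $d$ is a power of the prime $\ell$, and $1$ otherwise. All three statements follow.
\end{proof}

\section{The weight grading}\label{sec:grading}

In this section $E$ is any commutative ring spectrum. Let $\Gamma$ be the multiplicative group of positive rational numbers.

\begin{prop}\label{prop:graded}
There is an associative algebra in $\Gamma$-graded spectra whose component at $d$ is $\Op^E\langle d\rangle$ if $d$ is an integer and is zero otherwise. Its component at $1$ is the algebra $E$. The natural map $\Op^E\to\Pow(E)$ from the sum of its components is a map of associative ring spectra under $E$.
\end{prop}

\begin{proof}
Let $\GG$ be the $\infty$-category of $\mb Q$-graded commutative $E$-algebras, and let $U_w\co\GG\to\Sp$ be evaluation in degree $w$. The left adjoint of $U_1$ sends $X$ to the algebra with $E\otimes D_d(X)$ in each integer degree $d\geq0$, and zero elsewhere. So for $w\in\Gamma$, the spectrum $\Nat(U_1,U_w)$ is $\NN(E\otimes D_w)$ if $w$ is an integer and is zero otherwise.

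The group $\Gamma$ acts on $\GG$ by rescaling the grading. It therefore acts on accessible functors $\GG\to\Sp$, with $w\cdot U_v=U_{v/w}$, and makes this category left-tensored over $\Gamma$-graded spectra. The endomorphism object of $U_1$ is an associative algebra acting on $U_1$ \cite[\S4.7.1]{HA}. Its component at $w$ is $\Nat(U_{1/w},U_1)\simeq\Nat(U_1,U_w)$. The $E$-module structure on $U_1$ identifies the component at $1$ with $E$.

Finally, let $\kappa\co\CAlg_E\to\GG$ place a copy of an algebra in every degree. It is right adjoint to the functor that sums over all degrees, and so it is $\Gamma$-invariant. Restriction along $\kappa$ is therefore compatible with the monoidal functor $\bigoplus$ from $\Gamma$-graded spectra to spectra. Thus $\Op^E$ acts on $U_1\kappa$, which is the forgetful functor. The summand of weight $d$ acts through $A\to E\otimes D_d(A)\to A$, so the resulting map to $\Pow(E)$ is the natural one.
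\end{proof}

The algebra $E\otimes\Free(S^{-n})$ carries the universal homotopy class $\iota$ of degree $-n$. The value of $\theta\in\pi_j\Pow(E)$ on $\iota$ is its image in $\bigoplus_d\pi_j(E\otimes X^d_n)$. The Milnor sequence therefore gives
\begin{equation}\label{eq:milnor}
\begin{aligned}
\pi_j\Pow(E)/\Ph_j(E)&\cong\lim_n\bigoplus_d\pi_j(E\otimes X^d_n),\\
\Ph_j(E)&\cong{\lim_n}^1\bigoplus_d\pi_{j+1}(E\otimes X^d_n).
\end{aligned}
\end{equation}
The projections $\Free\to D_d$ give $\theta$ components $\theta_d\in\pi_j\Op^E\langle d\rangle$. A direct sum of groups embeds in their product, so $\theta$ is phantom if all of its components vanish.

\section{Cyclic powers}\label{sec:cyclic}

Fix a prime $p$ and write $C=C_p$. We call a map a \emph{$p$-completion} if its target is $p$-complete and it is an equivalence mod $p$.

\begin{thm}[{\cite[III.1.7]{NS}}]\label{thm:segal}
The Tate diagonal $\Delta\co Y\to(Y^{\otimes p})^{tC}$ is a $p$-completion for every bounded below spectrum $Y$.
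\end{thm}

Here $\Delta$ is a natural transformation on all spectra, and for $Y=\mb S$ it is the unit map. Composing it with the boundary map of the norm sequence, and then with the projection to $D_p$, we obtain natural transformations
\[
z\co\Sigma^{-1}Y\to D_C(Y),\qquad c=c_p\co\Sigma^{-1}Y\to D_p(Y).
\]

\begin{lem}\label{lem:coeff}
If $E$ is a finite-dimensional spectrum and $Y$ is bounded below, then the composite
\[
E\otimes Y\to E\otimes(Y^{\otimes p})^{tC}\to(E\otimes Y^{\otimes p})^{tC}
\]
is a $p$-completion.
\end{lem}

\begin{proof}
The spectra $E$ with this property are closed under shifts and cofibers, so we may assume $E=\bigoplus_J\mb S$ for a set $J$. Put $Y'=\bigoplus_JY$. The group $C$ acts freely on the nonconstant elements of $J^p$. Hence $(Y')^{\otimes p}$ is the sum of $E\otimes Y^{\otimes p}$ and an induced spectrum, and
\[
(E\otimes Y^{\otimes p})^{tC}\simeq((Y')^{\otimes p})^{tC}.
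\]
By naturality, our map agrees on each summand of $Y'$ with the Tate diagonal of $Y'$. The two maps are therefore homotopic, and Theorem~\ref{thm:segal} applies.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $E$ be finite-dimensional, and let $F\co\CC\to\Sp$ be a reduced functor whose values are bounded below. Then
\[
z_*\co\Sigma^{-1}\NN_\CC(E\otimes F)\to\NN_\CC(E\otimes D_CF)
\]
is a $p$-completion.
\end{prop}

\begin{proof}
Apply $\NN_\CC$ to the norm sequence
\[
E\otimes D_CF\to(E\otimes F^{\otimes p})^{hC}\to(E\otimes F^{\otimes p})^{tC}.
\]
The middle term becomes $\NN_\CC(E\otimes F^{\otimes p})^{hC}$, which is zero by Lemma~\ref{lem:pir}. So the boundary map becomes an equivalence. The last term becomes $\NN_\CC(E\otimes F)^\wedge_p$ by Lemma~\ref{lem:coeff}.
\end{proof}

We also need to know how $z$ acts on spheres. Let $\gamma$ be the reduced permutation representation of $\Sigma_p$, so that $\Sigma^n(S^{-n})^{\otimes p}\simeq S^{-n\gamma}$. The natural map $a^n\co S^{-n\gamma}\to S^0$ is dual to the inclusion $S^0\subset S^{n\gamma}$. It induces equivalences on $C$-Tate spectra with any coefficients, since $C$ acts freely on the unit sphere of $n\gamma$. For a ring spectrum $R$, the norm sequence therefore gives an exact sequence
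\begin{equation}\label{eq:residue}
\pi_0(R\otimes S^{-n\gamma})^{hC}\xrightarrow{a^n}\pi_0R^{tC}\xrightarrow{\partial}\pi_{-1}(R\otimes S^{-n\gamma})_{hC}.
\end{equation}
By naturality of $\Delta$, the $R$-Hurewicz image of $z(\iota)$, for the generator $\iota\in\pi_{-n}S^{-n}$, is $\partial(1)$.

Let $h$ be the mod-$p$ Hurewicz map. Let $Q$ denote the Dyer--Lashof operation $Q^{-1}$ if $p=2$, and $\beta Q^0$ if $p$ is odd. The latter is written $\beta P^0$ in \cite{GL}. We use two standard facts \cite[III.1.1, IX.2.1]{BMMS}.
\begin{itemize}
\item For $t<0$, the class $Q\iota\in H_{t-1}(D_pS^t;\mb F_p)$ is nonzero. Up to a unit, it is by definition the image of a generator of $H_{t-1}(D_CS^t;\mb F_p)\cong\mb F_p$.
\item We have $QQ=0$. For $p=2$ this is an Adem relation. For odd $p$ it follows by applying $\beta$ to the Adem relation $Q^0\beta Q^0=\beta Q^0Q^0$.
\end{itemize}

\begin{lem}\label{lem:hurewicz}
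Let $y\in\pi_tY$ with $t<0$. Then $h(cy)$ is a unit multiple of $Qh(y)$ in $H_*(D_pY;\mb F_p)$. If $h(y)\neq0$, then $h(zy)\neq0$.
\end{lem}

\begin{proof}
Take $R=H\mb F_p$ and $n=-t$ in \eqref{eq:residue}. The first group is zero, because $R\otimes S^{-n\gamma}$ is concentrated in a negative degree. So $h(z\iota)=\partial(1)$ generates $H_{t-1}(D_CS^t;\mb F_p)$. The first statement follows by naturality.

If $h(y)\neq0$, then $R\otimes S^t\to R\otimes Y$ is a split injection of $R$-modules. Hence $D_C(y)$ is injective on homology, which proves the second statement.
\end{proof}

\section{Fixed weight}\label{sec:weight}

The next result is the central step. We state it for an arbitrary functor $F$ because in \S\ref{sec:connective} we will take $F$ to be an infinite sum.

\begin{prop}\label{prop:main}
Let $E$ be finite-dimensional, and let $F\co\CC\to\Sp$ be a reduced functor whose values are bounded below.
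\begin{enumerate}
\item The map $c_*\co\Sigma^{-1}\NN_\CC(E\otimes F)\to\NN_\CC(E\otimes D_pF)$ is a $p$-completion.
\item The spectrum $\NN_\CC(E\otimes D_{p^2}F)$ is zero.
\end{enumerate}
Moreover, there is a transformation $s\co D_p\to D_C$ with $sc\simeq z$.
\end{prop}

\begin{proof}
Put $W_1=D_C$ and $W_2=D_CD_C$. For $k=1,2$, the functor $W_k$ is the extended power associated with a Sylow subgroup of $\Sigma_{p^k}$. Let $\rho\co W_k\to D_{p^k}$ be the projection, and let $z^k\co\Sigma^{-k}\id\to W_k$ be the $k$-fold iterate of $z$.

By Lemma~\ref{lem:transfer}(3), there is a transformation $s\co D_{p^k}\to W_k$ such that $\rho s-\id$ factors through $B_{p^k}$. In the diagram
\[
\Sigma^{-k}\NN_\CC(E\otimes F)\xrightarrow{z^k_*}\NN_\CC(E\otimes W_kF)
\overset{\rho_*}{\underset{s_*}{\rightleftarrows}}\NN_\CC(E\otimes D_{p^k}F)
\]
we therefore have $\rho_*s_*\simeq\id$, by Lemma~\ref{lem:pir}. The map $z^k_*$ is a $p$-completion, by Proposition~\ref{prop:cyclic} applied to $F$ and, if $k=2$, to $D_CF$. In particular, the two spectra on the right are $p$-complete.

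First take $E=\mb S$ and $F=I$, with $\CC$ the category of all finite spectra. Then $s_*\rho_*$ is an idempotent endomorphism of $\Sigma^{-k}\mb S^\wedge_p$. The only idempotents in $\mb Z_p$ are $0$ and $1$. So, as natural transformations on all spectra,
\[
\text{either}\quad\rho z^k\simeq0\qquad\text{or}\qquad s\rho z^k\simeq z^k.
\]
To decide which holds, evaluate on the generator $\iota\in\pi_{-1}S^{-1}$ and use Lemma~\ref{lem:hurewicz}.

For $k=1$, the class $h(\rho z\iota)=h(c\iota)$ is a unit multiple of $Q\iota\neq0$. This excludes the first alternative, and so $sc\simeq z$.

For $k=2$, the class $\rho z^2\iota$ is $c(c\iota)$, formed in the algebra $\Free(S^{-1})$. Its Hurewicz image is a multiple of $QQ\iota=0$. On the other hand, two applications of the lemma give $h(z^2\iota)\neq0$. This excludes the second alternative, and so $\rho z^2\simeq0$.

Now return to general $E$, $F$ and $\CC$. For $k=1$ we have $s_*\rho_*z_*\simeq z_*$. Since $z_*$ is a $p$-completion, this forces $s_*\rho_*\simeq\id$. Thus $\rho_*$ is an equivalence, which proves (1).

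For $k=2$ we have $\rho_*z^2_*\simeq0$. Since $z^2_*$ is a $p$-completion and the target of $\rho_*$ is $p$-complete, $\rho_*$ is null. The identity map $\rho_*s_*$ is then null, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
The first statement follows from Proposition~\ref{prop:graded} and \cite[1.1]{GL}. Suppose that $E$ is finite-dimensional. Weight $1$ is $\NN(E\otimes I)\simeq E$, and weight $p$ is given by Proposition~\ref{prop:main}(1) with $F=I$. Weights that are not prime powers vanish by Lemmas~\ref{lem:pir} and~\ref{lem:transfer}(1).

For $k\geq2$, the subgroup $\Sigma_{p^{k-2}}\wr\Sigma_{p^2}\subset\Sigma_{p^k}$ has index prime to $p$. By Lemma~\ref{lem:transfer}(3),
\begin{equation}\label{eq:retract}
D_{p^k}\ \text{ is a retract of }\ D_{p^2}D_{p^{k-2}}\oplus B_{p^k}.
\end{equation}
So $\Op^E\langle p^k\rangle\simeq0$, by Lemma~\ref{lem:pir} and Proposition~\ref{prop:main}(2) with $F=D_{p^{k-2}}$.

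Finally, regrade the algebra of Proposition~\ref{prop:graded} along the homomorphism $\Gamma\to\mb Z$ that sends every prime to $1$. The result is a $\mb Z$-graded associative algebra concentrated in degrees $0$ and $1$. That is, it is the trivial square-zero extension of $E$ by the bimodule $\bigoplus_p\Op^E\langle p\rangle$.
\end{proof}

For $H\mb F_p$, power operations account for all stable cohomology operations \cite[1.2]{GL}. Here the opposite happens.

\begin{cor}
If $E$ is a $p$-complete, finite-dimensional commutative ring spectrum, then $\Op^E\to\End(E)$ is null on the summand $\Sigma^{-1}E$.
\end{cor}

\begin{proof}
This summand is the free left $E$-module on $c$, so it suffices to show that $c$ acts as zero on the algebra $E$. Using the multiplication $E^{\otimes p}\to E$, this action factors through the boundary map $\Sigma^{-1}E^{tC}\to E_{hC}$ for the trivial action. The canonical map $E\to E^{hC}\to E^{tC}$ is an equivalence by Lemma~\ref{lem:coeff} with $Y=\mb S$. Hence the boundary map is null.
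\end{proof}

\section{Connective algebras}\label{sec:connective}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write
\[
\Free=\mb S\oplus I\oplus D_p\oplus G\oplus G',\qquad G=\bigoplus_{k\geq2}D_{p^k},
\]
where $G'$ is the sum of the $D_d$ with $d\geq2$ not a power of $p$. By Lemma~\ref{lem:transfer}(2), $E\otimes G'$ is a retract of a decomposable functor. So for either choice of $\CC$, Lemma~\ref{lem:pir} and Proposition~\ref{prop:main}(1) give
\[
\NN_\CC(E\otimes\Free)\simeq E\oplus\Sigma^{-1}E^\wedge_p\oplus\NN_\CC(E\otimes G).
\]
Restriction from $\NN$ to $\NN^{\cn}$ respects this splitting and is an equivalence on the first two summands. Since $E$ is $p$-local, these two summands make up $\Op^E$.

We claim that $\NN^{\cn}(E\otimes G)\simeq0$. Let $F=\bigoplus_{k\geq0}D_{p^k}$. Summing \eqref{eq:retract} over $k$ shows that $G$ is a retract of the sum of $\bigoplus_{k\geq0}D_{p^2}D_{p^k}$ and a decomposable functor. Next, $\bigoplus_{k\geq0}D_{p^2}D_{p^k}$ is a retract of $D_{p^2}F$: in the expansion of $F^{\otimes p^2}$, the terms whose factors all have the same index $k$ form an equivariant summand. The functor $F$ is reduced, and it takes connective spectra to connective spectra. Proposition~\ref{prop:main}(2) therefore applies to $F$, and the claim follows.

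Thus the composite $\Op^E\to\Pow(E)\to\Pow^{\cn}(E)$ of maps of associative ring spectra is an equivalence. The fiber of the second map is $\NN(E\otimes G)$. A homotopy class in this fiber has components only in the weights $p^k$ with $k\geq2$, and these vanish by Theorem~\ref{thm:weights}. By \S\ref{sec:grading}, the class is phantom.
\end{proof}

\begin{rmk}\label{rmk:open}
The claim used connectivity only to ensure that the values of $F$ are bounded below, which fails for $F(S^{-n})$ with $n>0$. For $E=\mb S_{(p)}$, the homotopy groups of the remaining summand $\NN(E\otimes G)$ are $\lim^1$ terms of towers of countable groups whose limits are zero. By Gray's criterion \cite{Gray}, they all vanish if and only if the following holds: for all $j$ and $n$ there is an $m\geq n$ such that
\[
\pi_j(X^{p^k}_m)_{(p)}\to\pi_j(X^{p^k}_n)_{(p)}
\]
is zero for \emph{every} $k\geq2$. Theorem~\ref{thm:weights} provides such an $m$ for each $k$ separately. We have not been able to decide whether it can be chosen independently of $k$.
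\end{rmk}

\section{Phantom operations}\label{sec:phantom}

We now take $E=\mb S$. The odd values of $n$ are cofinal in our towers. For $n$ odd and $d\geq2$, the spectrum $X^d_n$ is of finite type, and it is rationally trivial because $\Sigma_d$ acts on the homology of $(S^{-n})^{\otimes d}$ by the sign character. Its homotopy groups are therefore finite, and
\begin{equation}\label{eq:finite}
\lim_n\pi_jX^d_n\cong\pi_j\Op^{\mb S}\langle d\rangle,\qquad{\lim_n}^1\,\pi_jX^d_n=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
By \eqref{eq:milnor}, \eqref{eq:finite} and Theorem~\ref{thm:weights}, the quotient by phantoms in degree $j$ is a subgroup of
\[
\pi_j\mb S\times\prod_p\pi_{j+1}\mb S^\wedge_p.
\]
It consists of those elements that have only finitely many nonzero components at each level $n$ of the tower. For $j\leq-2$ the group is zero. For $j\geq0$ the finiteness condition is automatic, since $\prod_p\pi_{j+1}\mb S^\wedge_p=\pi_{j+1}\mb S$ is finite.

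For $j=-1$, the condition on $(a_p)\in\prod\mb Z_p$ is that, for each $r$, the image of $a_pc_p$ in $\pi_{-1}X^p_{2r+1}$ be zero for almost all $p$. By Lemma~\ref{lem:stunted}(1), the image of $c_p$ there has order $p^r$ or $p^{r+1}$ once $p$ is large. So the condition says precisely that $v_p(a_p)\to\infty$.

For the multiplication, suppose that $\theta$ and $\theta'$ have no component of weight $1$, and let $\iota\in\pi_{-n}\Free(S^{-n})$ be the universal class. Then $\theta'(\iota)$ is a finite sum of classes $y$, each lying in a single weight $d\geq2$. The algebra map $\Free(S^{|y|})\to\Free(S^{-n})$ classifying $y$ carries weight $e$ to weight $de$. Since $\theta$ is additive, $\theta\theta'(\iota)$ is concentrated in composite weights. But $\theta\theta'$ is a stable operation, and its components in composite weights vanish. Hence $\theta\theta'$ is phantom. As $\pi_*\mb S$ is graded-central, the quotient ring is a trivial square-zero extension of $\pi_*\mb S$.

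It remains to construct phantom operations. For odd $p$, let $A_{p,r}$ be the $p$-primary part of $\pi_{-2}X^p_{2r+1}$. By \eqref{eq:milnor}, the group $\lim^1_r\bigoplus_pA_{p,r}$ is a summand of $\Ph_{-3}(\mb S)$. We have $\pi_{-2}\Op^{\mb S}\langle p\rangle=0$, so \eqref{eq:finite} shows that both $\lim$ and $\lim^1$ vanish on the tower $\{\prod_pA_{p,r}\}_r$. The six-term exact sequence now gives
\[
{\lim_r}^1\bigoplus_pA_{p,r}\cong\lim_rV_r,\qquad V_r=\prod_pA_{p,r}\Big/\bigoplus_pA_{p,r}.
\]
Each $V_r$ is a rational vector space, since $A_{p,r}$ is a $p$-group. By Lemma~\ref{lem:stunted}(2), the maps $V_{r+1}\to V_r$ are surjective and $V_1\cong\prod_p\mb F_p/\bigoplus_p\mb F_p$. So $\lim_rV_r$ is a rational vector space that surjects onto an uncountable group.
\end{proof}

\appendix
\section{Stunted classifying spaces}\label{sec:stunted}

Let $p$ be odd, put $q=2p-2$, and let $Y_r$ be the $p$-localization of $X^p_{2r+1}$ for $r\geq0$. We use the following classical facts.

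\begin{itemize}
\item The mod-$p$ homology of $Y_r$ has a basis of classes $\beta^\epsilon Q^i\iota$ of degree $qi-\epsilon$, for $i\geq-r$ and $\epsilon\in\{0,1\}$. The maps in the tower preserve these operations \cite[III.1.1, IX.2.1]{BMMS}.
\item For $0<t<pq-2$, the group $\pi_t\mb S_{(p)}$ is $\mb Z/p$ if $t\equiv-1\bmod q$, and is zero otherwise \cite[\S4.4]{Rav}.
\item We have $\pi_0KU^{tC_p}\cong\mb Q_p(\zeta)$, with $\zeta$ a primitive $p$th root of unity. The image of $KU^0(BC_p)$ is $\mb Z_p[\zeta]$, and a faithful character maps to $\zeta$ \cite[\S19]{GM}.
\end{itemize}

\begin{lem}\label{lem:stunted}
For odd $p$, the following hold.
\begin{enumerate}
\item The image of $c_p$ in $\pi_{-1}X^p_{2r+1}$ has $p$-power order. This order is at least $p^r$, and it is at most $p^{r+1}$ if $r<p$.
\item We have $\pi_{-2}Y_1\cong\mb Z/p$, and $\pi_{-2}Y_{r+1}\to\pi_{-2}Y_r$ is surjective if $r+1<p$.
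\end{enumerate}
\end{lem}

\begin{proof}
The spectrum $Y_0$ is $(-1)$-connective with $\pi_{-1}Y_0\cong\mb Z/p$, and $c_p$ generates this group by Lemma~\ref{lem:hurewicz}. The homology calculation shows that the fiber $M_i$ of $Y_i\to Y_{i-1}$ is the mod-$p$ Moore spectrum with cells in dimensions $-qi-1$ and $-qi$. Since $q\geq4$, the description of the stable stems gives
\[
\pi_{-1}M_i\cong\pi_{-2}M_i\cong\mb Z/p,\qquad\pi_{-3}M_i=0\qquad(0<i<p).
\]

The vanishing of $\pi_{-3}M_{r+1}$ gives the surjectivity in (2). In the exact sequence
\[
\pi_{-1}Y_1\to\pi_{-1}Y_0\to\pi_{-2}M_1\to\pi_{-2}Y_1\to0,
\]
the first map is surjective because $c_p$ lifts. Thus $\pi_{-2}Y_1\cong\mb Z/p$.

For (1), the image of $c_p$ has $p$-power order because it is the image of $1$ under a homomorphism from $\mb Z_p$ to a finite group. Induction on $r$ shows that $|\pi_{-1}Y_r|\leq p^{r+1}$ for $r<p$, which gives the upper bound.

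For the lower bound, recall from Proposition~\ref{prop:main} that $sc\simeq z$. So the order in question is at least that of $z(\iota)$ in $\pi_{-1}(S^{-2r\gamma})_{hC_p}$. Take $R=KU$ and $n=2r$ in \eqref{eq:residue}. The representation $2\gamma$ is the complexification of $\gamma$, and its Euler class maps to $\prod_{i=1}^{p-1}(1-\zeta^i)=p$. By the Thom isomorphism, the image of $a^{2r}$ in $\mb Q_p(\zeta)$ is $p^r\mb Z_p[\zeta]$. Hence the Hurewicz image $\partial(1)$ of $z(\iota)$ has order $p^r$.
\end{proof}

\end{document}
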